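\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\supp}{\mathop{\mathrm{supp}}}

\newtheorem{Th}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{pro}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{rem}{Remark}

\title{A short proof of the classification of random dynamical systems on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gordenko proved that a random walk by increasing homeomorphisms of the line and
the walk by the inverse maps have, up to symmetry, four possible joint
behaviours. We derive this theorem from one inequality for hitting times, which
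shows that no end of the line attracts both walks. The argument applies to an
arbitrary step distribution, and needs no martingales, zero--one laws, stationary
measures or ergodic theorems. We also obtain the stationary measures of all the
recurrent cases from a single construction.
\end{abstract}

\section{Introduction}

Let $\mu$ be a Borel probability measure on the group $\Homeo_+(\bbR)$ of
increasing homeomorphisms of the line, with the topology of locally uniform
convergence. Applying to a point independent maps with law $\mu$, one after
another, gives the \emph{forward dynamics}. The \emph{inverse dynamics} is
generated in the same way by the image $\hat\mu$ of $\mu$ under $f\mapsto f^{-1}$.
We are interested in where the orbits of these two systems go.

For $\mu=\hat\mu$ the answer is due to Deroin, Kleptsyn, Navas and
Parwani~\cite{DKNP}: if the maps have no common fixed point, then the orbits
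oscillate between the two infinities. Without symmetry, and for maps of an
interval that are differentiable at its endpoints, one can use the Lyapunov
exponents at these points; see Gharaei, Homburg~\cite{GH} and Czudek,
Szarek~\cite{CS}. Uniqueness of stationary measures for recurrent systems was
studied by Brofferio, Buraczewski and Szarek~\cite{BBS}. The classification with
neither symmetry nor smoothness is the main theorem of Gordenko~\cite{G}.

The proof in~\cite{G}, the only one known to us, has three stages. First, four
applications of L\'evy's zero--one law describe the behaviour of one system
\cite[Lemma~1, Propositions~1--3]{G}. Next, a comparison of the two systems at a
fixed time settles the case where all forward orbits tend to the same end
\cite[Proposition~4]{G}. Finally, when both ends are possible limits, one builds
a stationary measure, passes to an ergodic component and applies Kakutani's random
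ergodic theorem.

Here the first stage is replaced by one elementary inequality, and the third is
not needed. The idea is to work with the probability $\psi_a(b)$ that the forward
orbit of $b$ ever gets below $a$. If forward orbits can tend to $+\infty$, then
$\psi_a(b)\to0$ as $b\to+\infty$. But $\psi_a(b)$ bounds from above both the
probability that a forward orbit oscillates and the probability that the inverse
orbit of $a$ tends to $+\infty$. So both of these vanish, and it only remains to
list the cases.

\subsection{Main results}

Throughout the paper we make the \emph{shiftability} assumption of~\cite{G}:
\begin{equation}\label{eq:shift}
\text{for each $x\in\bbR$ there are $f,g\in\supp\mu$ with $g(x)<x<f(x)$.}
\end{equation}
An orbit \emph{oscillates} if it is unbounded both above and below. A dynamics is
\emph{recurrent} if there is a compact interval that the orbit of every point
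almost surely visits infinitely often. The measure $\mu$ has \emph{compact
displacements} if $\{f(x): f\in\supp\mu\}$ is bounded for every $x$.

The following statement comprises Theorem~1 of~\cite{G}, its extension to compact
displacements, and its version for unrestricted measures \cite[Theorem~3]{G}.

\begin{Th}[Gordenko]\label{th:class}
Let $\mu$ satisfy~\eqref{eq:shift}. Up to the exchange of $\mu$ with $\hat\mu$ and
the reflection $x\mapsto -x$, exactly one of the following holds, each assertion
being meant for every starting point and almost surely:
\begin{enumerate}
\item\label{i:1} forward orbits tend to $+\infty$, and inverse orbits tend to $-\infty$;
\item\label{i:2} forward orbits tend to $+\infty$, and inverse orbits oscillate;
\item\label{i:3} forward and inverse orbits oscillate;
\item\label{i:4} forward orbits tend to $+\infty$ or to $-\infty$, and inverse
orbits oscillate. The probabilities of the two limits are strictly positive,
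non-constant functions of the starting point.
\end{enumerate}
If $\{f(0):f\in\supp\mu\}$ is bounded, in particular if $\mu$ has finite support or
compact displacements, then for each of the two dynamics oscillation is equivalent
to recurrence.
\end{Th}

For completeness we also prove the companion result \cite[Theorem~2]{G}, leaving
out its assertions on recurrence, which are contained in Theorem~\ref{th:class}.
We call a Radon measure \emph{finite near} $+\infty$ if it gives finite mass to
$[0,+\infty)$, and similarly for $-\infty$.

\begin{Th}[Gordenko]\label{th:stat}
Suppose in addition that $\mu$ has finite support, or just that $\mu$ and
$\hat\mu$ have compact displacements.
\begin{itemize}
\item In class~\ref{i:2}, the inverse dynamics has a Radon stationary measure that
is finite near $+\infty$ and infinite near $-\infty$.
\item In class~\ref{i:3}, both dynamics have non-zero Radon stationary measures,
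and all such measures are infinite near both ends.
\item In class~\ref{i:4}, the inverse dynamics has a stationary probability measure
$\nu$, and $\nu((-\infty,x])$ is the probability that the forward orbit of $x$ tends
to $+\infty$.
\end{itemize}
\end{Th}

In all three cases the measure will come from the exit probabilities of the
opposite dynamics from large intervals.

\subsection{Plan of the paper}

Section~\ref{s:def} sets up the notation. Section~\ref{s:psi} contains the
inequality and its consequences, from which Theorem~\ref{th:class} is read off in
Section~\ref{s:class}. Theorem~\ref{th:stat} is proved afterwards, in
Section~\ref{s:stat}. References in these sections serve only to give credit:
no result from them is assumed.

\section{Definitions and notation}\label{s:def}

Let $g_1,g_2,\dots$ be independent maps with law $\mu$, and put $F_0=\mathrm{id}$,
$F_n=g_n\circ\dots\circ g_1$. The orbit $X_n=F_n(x)$ is a Markov chain. As
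in~\cite{G}, we write $\phi_+(x)$, $\phi_-(x)$ and $\phi_0(x)$ for the
probabilities that it tends to $+\infty$, tends to $-\infty$, and oscillates.
A hat marks the same objects for the inverse dynamics.

\begin{definition}
The end $+\infty$ is \emph{attracting} if $\phi_+\not\equiv0$, and the end
$-\infty$ is attracting if $\phi_-\not\equiv0$. The set of attracting ends is
denoted by $A$.
\end{definition}

Assumption~\eqref{eq:shift} is preserved by inversion and by reflection. Thus each
statement below holds for the inverse dynamics too, and has a mirror version.
Since reversing the order of $g_1,\dots,g_n$ preserves their joint law, $\hat F_n$
is distributed as $F_n^{-1}$, whence
\begin{equation}\label{eq:dual}
\Pb(\hat F_n(a)>b)=\Pb(F_n(b)<a).
\end{equation}
This is the duality of Siegmund~\cite{S}; see also~\cite{AS}.

We use~\eqref{eq:shift} only through the next lemma, a variant of
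\cite[Lemma~2.1]{BBS}.

\begin{Lem}\label{l:shift}
For any $x,y\in\bbR$, with positive probability the orbit of $x$ gets above $y$
without first getting below $x$.
\end{Lem}

\begin{proof}
Fix $x$. The claim is trivial for $y<x$; let $s\ge x$ be the supremum of those $y$
for which it holds. If $s$ is finite, then by~\eqref{eq:shift} the open set
$\{f: f(s-\eps)>s+\eps\}$ meets $\supp\mu$ for some $\eps>0$, and so has positive
measure. Applying a map from this set as soon as the orbit is above $s-\eps$ proves
the claim for $y=s+\eps$, a contradiction.
\end{proof}

\section{Properties of hitting probabilities}\label{s:psi}

For $a\in\bbR$ put
\[
\psi_a(x)=\Pb\bigl(F_n(x)<a\text{ for some }n\ge0\bigr).
\]
(These functions occur in~\cite{G} after the classification, in the construction
of a stationary measure.) The function $\psi_a$ is non-increasing, since the maps
preserve order, and it is positive on $\bbR$ by the mirror version of
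Lemma~\ref{l:shift}. We set $\psi_a(+\infty)=\inf_x\psi_a(x)$.

The following lemma is an instance of a classical principle for Markov chains
(see \cite[Section~9.1]{MT}). It will be used twice, with $b$ finite and with
$b$ infinite.

\begin{Lem}\label{l:main}
Let $a\in\bbR$ and $b\in\bbR\cup\{+\infty\}$ satisfy $\psi_a(b)>0$. Then, for any
starting point, almost surely
\[
X_n\le b\ \text{ infinitely often}\quad\Longrightarrow\quad
X_n<a\ \text{ infinitely often}.
\]
\end{Lem}

\begin{proof}
For $m\ge k\ge0$ consider the stopping times
\[
T=\inf\{n\ge k: X_n<a\},\qquad \tau=\inf\{n\ge m: X_n\le b\}.
\]
Let $E_k$ be the event that $T=\infty$ and $X_n\le b$ infinitely often. It is
contained in $\{\tau<T\}$. On $\{\tau<T\}$, the conditional probability of
$T<\infty$ given the past up to time $\tau$ is $\psi_a(X_\tau)\ge\psi_a(b)$.
Therefore
\[
\psi_a(b)\,\Pb(E_k)\le\Pb(\tau<T<\infty)\le\Pb(m<T<\infty).
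\]
The right-hand side tends to $0$ as $m\to\infty$. So every $E_k$ is null, and the
implication holds outside their union.
\end{proof}

Apply the lemma to all integers $a$ and $b$: almost surely, an orbit that does not
tend to $+\infty$ is unbounded below. Together with its mirror version, this gives
\begin{equation}\label{eq:tri}
\phi_+\ge1-\psi_a \qquad\text{and}\qquad \phi_++\phi_-+\phi_0\equiv1.
\end{equation}

\begin{pro}\label{p:end}
Suppose that $+\infty\in A$. Then
\[
\phi_0\equiv0\qquad\text{and}\qquad\hat\phi_+\equiv0.
\]
Moreover, $\phi_+$ is positive everywhere and tends to $1$ at $+\infty$.
\end{pro}

\begin{proof}
For every $a$ we have
\begin{equation}\label{eq:zero}
\psi_a(+\infty)=0.
\end{equation}
Otherwise, by Lemma~\ref{l:main} with $b=+\infty$, every orbit would almost surely
get below $a$ infinitely often, and $\phi_+$ would vanish identically.

Let $x,a,b\in\bbR$. An oscillating orbit enters $[b,+\infty)$ and later gets below
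$a$. The Markov property at the first entrance time gives
\[
\phi_0(x)\le\psi_a(b).
\]
By Fatou's lemma and~\eqref{eq:dual} (compare \cite[Proposition~4]{G}),
\[
\hat\phi_+(a)\le\liminf_{n\to\infty}\Pb(\hat F_n(a)>b)
=\liminf_{n\to\infty}\Pb(F_n(b)<a)\le\psi_a(b).
\]
Letting $b\to+\infty$ we get $\phi_0(x)=\hat\phi_+(a)=0$, and
also $\phi_+(b)\to1$ by~\eqref{eq:tri}. Finally, if $\phi_+(y)>0$, then
Lemma~\ref{l:shift} and the monotonicity of $\phi_+$ give
$\phi_+(x)\ge\Pb(\sup_nF_n(x)>y)\,\phi_+(y)>0$.
\end{proof}

\section{Proof of Theorem~\ref{th:class}}\label{s:class}

The set $A$ determines the behaviour of forward orbits. If it is empty, they
oscillate by~\eqref{eq:tri}. If not, then by Proposition~\ref{p:end} and its mirror
version they almost surely tend to an end in $A$, and to each such end with
positive probability. When $A$ contains both ends, $\phi_+$ and $\phi_-$ are less
than $1$ and have supremum $1$, so they are not constant. In the same way,
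$\hat A$ determines the behaviour of inverse orbits.

Proposition~\ref{p:end} and its mirror version also say that
\[
A\cap\hat A=\varnothing.
\]
Using the two symmetries, arrange that $|A|\ge|\hat A|$, and that $+\infty\in A$
unless $A$ is empty. Only the four pairs in Table~\ref{t:classes} remain, and they
give the four classes. The classes exclude each other, because the symmetries
preserve the unordered pair of numbers $|A|$, $|\hat A|$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|}
\hline
Class & \ref{i:1} & \ref{i:2} & \ref{i:3} & \ref{i:4}\\
\hline
$A$ & $\{+\infty\}$ & $\{+\infty\}$ & $\varnothing$ & $\{-\infty,+\infty\}$\\
\hline
$\hat A$ & $\{-\infty\}$ & $\varnothing$ & $\varnothing$ & $\varnothing$\\
\hline
\end{tabular}
\caption{Attracting ends of the forward and inverse dynamics}\label{t:classes}
\end{table}

For the last assertion we use the crossing argument of \cite[Theorem~4.3]{DKNP}.
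Let $|f(0)|\le M$ for all $f\in\supp\mu$. An oscillating forward orbit makes
infinitely many steps with $z\le0<f(z)$, and at each of them $0<f(z)\le f(0)\le M$.
An oscillating inverse orbit makes infinitely many steps with $f^{-1}(z)\le0<z$,
and at each of them $0<z\le f(0)\le M$. In both cases $[0,M]$ is visited infinitely
often. Conversely, a recurrent dynamics has no attracting end, so its orbits
oscillate. \qed

\begin{rem}
If $\mu=\hat\mu$, then $A=A\cap\hat A=\varnothing$. This recovers the oscillation
of symmetric walks \cite[Proposition~4.2]{DKNP} without the stationary measures
used in its original proof.
\end{rem}

\section{Proof of Theorem~\ref{th:stat}}\label{s:stat}

A measure $\nu$ is \emph{stationary} for the inverse dynamics if
\begin{equation}\label{eq:stat}
\nu(B)=\E\,\nu(g_1(B))\quad\text{for all Borel sets }B\subset\bbR.
\end{equation}
A function $h$ is \emph{harmonic} at $x$ if $h(x)=\E\,h(g_1(x))$. As in
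\cite{DKNP,G}, we pass back and forth between stationary measures and monotone
harmonic functions. The first proposition corresponds to the converse parts of
\cite[Propositions~5 and~6]{G}.

\begin{pro}\label{p:nec}
If a non-zero Radon measure $\nu$ satisfies~\eqref{eq:stat} and is finite near an
end, then this end belongs to $A$.
\end{pro}

\begin{proof}
Let the end be $+\infty$. The function $u(x)=\nu([x,+\infty))$ is harmonic,
non-increasing, and tends to $0$ at $+\infty$. Choose $a$ and $x$ with $u(x)<u(a)$,
and let $T$ be the first time the orbit of $x$ is below $a$. For every $n$,
\[
u(x)=\E\,u(X_{\min(n,T)})\ge u(a)\,\Pb(T\le n).
\]
Hence $\psi_a(x)\le u(x)/u(a)<1$, and $\phi_+(x)>0$ by~\eqref{eq:tri}.
\end{proof}

The next construction is a two-sided form of the limit of normalized hitting
probabilities in \cite[Proposition~6]{G}. It imitates the classical construction
of the scale function of a one-dimensional diffusion.

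\begin{pro}\label{p:exist}
If $\mu$ has compact displacements, then there is a non-zero Radon measure that
satisfies~\eqref{eq:stat} and is finite near each end in $A$.
\end{pro}

\begin{proof}
By~\eqref{eq:tri}, orbits almost surely leave every bounded interval. For an
integer $N\ge1$, let $h_N(x)$ be the probability that the first point of the orbit
of $x$ outside $(-N,N)$ lies in $[N,+\infty)$. This function is non-decreasing and
harmonic on $(-N,N)$, with $h_N(-N)=0$ and $h_N(N)=1$. Choose $M$ with
$|f(0)|\le M$ for all $f\in\supp\mu$, and put $\delta_N=h_N(M)-h_N(-M)$.

For $y>0$ let $Z$ be the first point of the orbit of $0$ outside $[0,y)$. Then
$Z\ge-M$, and $q(y):=\Pb(Z\ge y)$ is positive by Lemma~\ref{l:shift}. If $y\le N$,
the Markov property gives
\[
0=\E\bigl(h_N(Z)-h_N(0)\bigr)\ge q(y)\bigl(h_N(y)-h_N(0)\bigr)-\delta_N.
\]
Defining $q(y)>0$ for $y<0$ by the mirror construction, we obtain
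\begin{equation}\label{eq:harnack}
|h_N(y)-h_N(0)|\le\frac{\delta_N}{q(y)}\qquad\text{for }0<|y|\le N.
\end{equation}
Taking $y=\pm N$ shows that $\delta_N>0$. By~\eqref{eq:harnack} and Helly's
selection theorem, a subsequence of $(h_N-h_N(0))/\delta_N$ converges at every
point to a finite non-decreasing function $h$. It satisfies $h(M)-h(-M)=1$ and
$|h|\le1/q$ away from $0$.

Since displacements are compact, bounded convergence shows that $h$ is harmonic
everywhere, and then that so is its right-continuous version $h(x+0)$. Thus the
non-zero Radon measure defined by $\nu((x,y])=h(y+0)-h(x+0)$
satisfies~\eqref{eq:stat} on all intervals $(x,y]$, and hence on all Borel sets.

If $+\infty\in A$, use~\eqref{eq:zero} to choose $b>0$ with $\psi_0(b)<1$. With
probability at least $c=q(b)(1-\psi_0(b))>0$ the orbit of $0$ never gets below $0$.
So $q(y)\ge c$ and $h(y)\le1/c$ for all $y>0$, and $\nu$ is finite near $+\infty$.
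The end $-\infty$ is symmetric.
\end{proof}

By Proposition~\ref{p:nec}, the measure just constructed is finite near an end
exactly when that end is in $A$. Table~\ref{t:classes} now gives the assertion of
Theorem~\ref{th:stat} for class~\ref{i:2}. For class~\ref{i:3}, apply both
propositions to $\mu$ and to $\hat\mu$. In class~\ref{i:4} the measure is finite;
normalize it, and let $D$ be its distribution function. By~\eqref{eq:stat} and
bounded convergence,
\[
D(x)=\E\,D(F_n(x))\longrightarrow\phi_+(x)\qquad(n\to\infty),
\]
because $F_n(x)$ almost surely tends to one of the two ends. Hence $D=\phi_+$. \qed

\end{document}
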